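\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\pat}{\partial_t}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corol}{Corollary}

\title[Boundedness for fractional logistic Keller-Segel]{A short proof of boundedness for a fractional logistic Keller-Segel equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burczak and Granero-Belinch\'on proved that the parabolic-elliptic Keller-Segel equation on $\TT^d$, $d=1,2$, with sensitivity $\chi$, logistic rate $r<\chi$ and diffusion of order $\alpha>d(1-r/\chi)$, has global, uniformly bounded classical solutions. We obtain existence and boundedness together, in every dimension, by adding two energy estimates. For positive times this bounds every Sobolev norm independently of the initial data. A short barrier argument then supplies explicit constants in the $L^\infty$ bounds.
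\end{abstract}

\maketitle

\section{Introduction}

This note concerns the problem
\begin{align}
\pat u&=-\Lambda^\alpha u+\chi\nabla\cdot(u\nabla v)+ru(1-u) &&\text{in }\TT^d\times(0,\infty),\label{eq1}\\
\Delta v-v&=u &&\text{in }\TT^d\times(0,\infty),\label{eq2}\\
u(\cdot,0)&=u_0\ge0 &&\text{in }\TT^d.\label{eq3}
\end{align}
Here $\TT^d=\RR^d/(2\pi\ZZ)^d$, $\Lambda^\alpha=(-\Delta)^{\alpha/2}$, and the parameters satisfy
\begin{equation}\label{range}
\chi>r>0,\qquad d\left(1-\frac r\chi\right)<\alpha<2.
\end{equation}
The system describes a cell density $u$ that drifts towards a chemical of concentration $-v$, produced by the cells themselves. When $r<\chi$, the logistic term does not dominate the aggregation pointwise. When $\alpha<d$, a bound on the mass is too weak to let the diffusion dominate it. The two mechanisms must then be used together.

\subsection{Prior results}\label{ssec:prior}
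For $\alpha=2$, Tello \& Winkler \cite{TW} showed that logistic damping can prevent blowup. Their starting point, which is also ours, is that it controls the $L^p$ norm for $p<\chi/(\chi-r)$.

In the range \eqref{range}, global existence is due to Burczak \& Granero-Belinch\'on, see \cite{BG16} for $d=1$ and \cite{BG17} for $d=2$. The argument of \cite{BG17} passes from $L^{\chi/(\chi-r)}$ to every finite $L^q$ by the Stroock-Varopoulos inequality, then to $L^\infty$ by a nonlinear maximum principle, and then to Sobolev norms by a continuation criterion. Its bounds grow with time.

Theorem 1 of \cite{BG20}, by the same authors, adds that the solution is bounded uniformly in time and that $\limsup_{t\to\infty}\|u(t)\|_{L^\infty}$ is bounded independently of $u_0$. Its proof takes the global solution from \cite{BG16,BG17}. It then uses a mass estimate, a Poincar\'e-type inequality, a uniform $L^p$ bound, and a second nonlinear maximum principle, which is inserted into a differential inequality for $\|u(t)\|_{L^\infty}$.

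Related problems on $\RR^d$, with diffusion of order larger than one, have since been treated by Moser iteration (Guo, Gao \& Zhan \cite{GGZ}) and by comparison arguments (Song, Li \& Qu \cite{SLQ}).

\subsection{Purpose of this note}
We give a self-contained proof of \cite[Theorem 1]{BG20}, including its existence part. A Sobolev energy estimate is needed in any case to construct the solution. The point is that this estimate can be closed with the $L^p$ norm alone, as soon as $p>d/\alpha$. It leaves a power of the $L^p$ norm on its right-hand side, and the logistic term absorbs any such power. The stages between $L^p$ and the Sobolev norms are thus unnecessary, and uniformity in time requires no further argument.

\subsection{Notation for functional spaces}
An integral without a domain is the \emph{mean} over $\TT^d$, and $\|\cdot\|_q$ is the corresponding $L^q$ norm. In particular, $\|f\|_q$ is nondecreasing in $q$. For an integer $j$, the symbol $\partial^j$ stands for any spatial derivative of order $j$. The Sobolev spaces $W^{m,q}$ and $H^s$, $s\in\RR$, are the usual ones on $\TT^d$. The positive constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on $d,\alpha,\chi,r$, on the number $\epsilon$ fixed below and on the Sobolev index $m$.

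\section{Main results and their discussion}

By \eqref{range} we can fix $\epsilon\in(0,r)$ such that
\begin{equation}\label{p}
p:=\frac{\chi}{\chi-r+\epsilon}>\frac d\alpha .
\end{equation}
Any such $\epsilon$ is allowed. Note that $1<p<\infty$ and $\chi(1-1/p)=r-\epsilon$.

\subsection{Classical solvability and uniform bounds}

\begin{theorem}\label{thm1}
Let $d\ge1$, assume \eqref{range}, and let $0\le u_0\in H^{d+2}$. Then \eqref{eq1}-\eqref{eq3} has a unique solution $u\in C([0,\infty);H^{d+2})$. It is smooth for $t>0$, satisfies $u\ge0\ge v$, and
\begin{equation}\label{unif}
\sup_{t\ge0}\|u(t)\|_{H^{d+2}}<\infty .
\end{equation}
Moreover, for every integer $m\ge1$ there are $C$ and $N$, independent of $u_0$, such that
\begin{equation}\label{univ}
\|u(t)\|_{H^m}^2\le C\,(1+t^{-N})\qquad\text{for all }t>0 .
\end{equation}
In particular, $\sup_{t\ge0}\|u(t)\|_\infty<\infty$, and $\limsup_{t\to\infty}\|u(t)\|_\infty\le C$ for all initial data.
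\end{theorem}

\subsection{Explicit constants}
With $\mathscr C_{d,\alpha}$ the normalizing constant of $\Lambda^\alpha$ (see \eqref{kernel}), put
\[
\sigma=\frac{\alpha p}{d}-1>0,\qquad \gamma=1+\frac1\sigma,\qquad
\kappa=\frac{(2\pi)^d\,\mathscr C_{d,\alpha}}{(\pi\sqrt d)^{d+\alpha}},
\]
\[
A=2\left(1+\frac{4(1+\chi+\gamma\epsilon)}{\kappa}\right)^{1/\sigma}.
\]

\begin{theorem}\label{thm2}
The solution of Theorem \ref{thm1} satisfies
\begin{align}
\|u(t)\|_\infty&\le e^{-t}\|u_0\|_\infty+A\left(e^{-rt}\|u_0\|_p+\frac r\epsilon\right)^{\gamma}&&\text{for }t\ge0,\label{ex1}\\
\|u(t)\|_\infty&\le A\left(\frac{r}{\epsilon\,(1-e^{-rt})}\right)^{\gamma}&&\text{for }t>0.\label{ex2}
\end{align}
Thus $\|u(t)\|_\infty\le A(2r/\epsilon)^\gamma$ for $t\ge r^{-1}\ln2$, and $\limsup_{t\to\infty}\|u(t)\|_\infty\le A(r/\epsilon)^\gamma$.
\end{theorem}

\subsection{Discussion}
Theorem \ref{thm1} gives the solvability, the uniform boundedness and the data-independent asymptotic bound of \cite[Theorem 1]{BG20}, in stronger norms and for every $d$. Its proof does not use Theorem \ref{thm2}. The inequalities it takes from the literature are the classical ones listed in Appendix \ref{appA}. No result of \cite{BG16,BG17,BG20} is used anywhere in this note.

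The statement in \cite{BG20} (we refer throughout to the arXiv version) also contains three explicit formulas.
\begin{itemize}
\item Two of them bound $\|u(t)\|_\infty$, for $t\ge0$ and for $t\ge r^{-1}\ln2$. They need a correction, since as printed they fail for certain spatially constant solutions (Appendix \ref{appB}). We prove \eqref{ex1} and \eqref{ex2} in their place. The bound \eqref{ex1} has the same structure as the first formula, and \eqref{ex2} removes the dependence on the data from the second.
\item The third bounds $\limsup_{t\to\infty}\|u(t)\|_\infty$. Theorem \ref{thm2} gives a simpler constant. For completeness, Appendix \ref{appB} also recovers the constant of \cite{BG20} exactly, for the values $0<\sigma\le1$ considered there.
\end{itemize}

Several ingredients are borrowed. Lemma \ref{lem1} is the computation of \cite{TW}, which also appears in \cite{BG17,BG20}. The closest precedents of Lemma \ref{lem2} known to us are the $L^2$ continuation criteria of Kiselev \& Xu \cite[Theorem 2.1]{KX} and Hopf \& Rodrigo \cite[Theorem 3.1]{HR}. For the Keller-Segel kernel, the latter requires $\alpha>\max\{1,d/2\}$. We reach every $\alpha>d/p$ by using the usual cancellation in the transport term and a product estimate of Moser type. Adding a logistically damped quantity to a higher-order energy is familiar from fully parabolic chemotaxis, see Winkler \cite{W}. Finally, Theorem \ref{thm2} rests on the idea behind the nonlinear maximum principles of Constantin \& Vicol \cite{CV} and of \cite{BG20}, reduced here to one average over a cube.

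\section{Proof of Theorem \ref{thm1} (classical solvability and uniform bounds)}

So that the same estimates also construct the solution, we prove them for
\begin{equation}\label{visc}
\pat u=\nu\Delta u-\Lambda^\alpha u+\chi\nabla\cdot(u\nabla v)+ru(1-u),\qquad \Delta v-v=u,
\end{equation}
with constants independent of $\nu\in[0,1]$.

\subsection{The a priori estimate}\label{ssec:apriori}
Let $u\ge0$ be a smooth solution of \eqref{visc} on $\TT^d\times(0,T)$. At a spatial maximum of $v$ we have $v=\Delta v-u\le0$. Hence
\begin{equation}\label{sign}
v\le0,\qquad \Delta v\le u .
\end{equation}
Fix an integer $m\ge1$ and write
\[
y(t)=\|u(t)\|_p,\qquad E(t)=\sum_{|\beta|\le m}\|\partial^\beta u(t)\|_2^2 .
\]

\begin{lem}\label{lem1}
We have $\frac1p(y^p)'\le ry^p-\epsilon y^{p+1}$.
\end{lem}

\begin{proof}
Test \eqref{visc} with $u^{p-1}$. Integration by parts and \eqref{sign} give
\[
\chi\int u^{p-1}\nabla\cdot(u\nabla v)=\chi\left(1-\frac1p\right)\int u^p\Delta v\le(r-\epsilon)\int u^{p+1}.
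\]
Since $\int u^{p+1}\ge y^{p+1}$, it follows that
\begin{equation}\label{Lp}
\frac1p(y^p)'+\int u^{p-1}(\Lambda^\alpha u-\nu\Delta u)\le ry^p-\epsilon y^{p+1}.
\end{equation}
The integral on the left is nonnegative (Appendix \ref{appA}).
\end{proof}

\begin{lem}\label{lem2}
There is $N=N(d,\alpha,p,m)\ge p$ such that $E'+E^{1+1/N}\le C(1+y)^N$.
\end{lem}

\begin{proof}
Apply $\partial^\beta$ to \eqref{visc}, where $|\beta|=n\le m$, and test with $\partial^\beta u$. The only nonlinear term with $n+1$ derivatives on $u$ is
\[
\chi\int(\nabla v\cdot\nabla\partial^\beta u)\,\partial^\beta u=-\frac\chi2\int\Delta v\,(\partial^\beta u)^2 .
\]
By the Leibniz rule, every cubic term is therefore a constant multiple of
\[
I=\int\partial^jf\;\partial^{n-j}u\;\partial^\beta u,\qquad 0\le j\le n,\quad f\in\{u,\partial^2v\}.
\]
Define $q$ by $1/p+2/q=1$. For $n\ge1$, the exponents in the Gagliardo-Nirenberg inequality \eqref{GN} satisfy $1/q_j+1/q_{n-j}+1/q=1$. So H\"older's inequality, \eqref{GN} and the elliptic estimate \eqref{CZ} give
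\[
|I|\le\|\partial^jf\|_{q_j}\|\partial^{n-j}u\|_{q_{n-j}}\|\partial^\beta u\|_q\le Cy\,\|u\|_{W^{n,q}}^2 .
\]
For $n=0$ the same bound follows from $|I|\le\|f\|_p\|u\|_q^2$. Now use the embedding \eqref{Sob}, sum over $\beta$, drop the viscous term, and add $E$ to both sides. We obtain
\begin{equation}\label{energy}
E'+cD\le C(1+y)X,\qquad D=\|u\|_{H^{m+\alpha/2}}^2,\quad X=\|u\|_{H^{m+d/(2p)}}^2 .
\end{equation}

By \eqref{p}, $X$ is of lower order than $D$. The Fourier coefficients of $u$ are bounded by $y$, so $\|u\|_{H^{-d}}\le Cy$. Interpolation between $H^{-d}$ and $H^{m+\alpha/2}$ then yields
\[
E\le CX\le C(1+y)^2D^{1-\theta},\qquad \theta=\frac{\alpha-d/p}{2m+2d+\alpha}\in(0,1).
\]
Hence, by \eqref{energy} and Young's inequality,
\[
E'+E^{1+\theta}\le C(1+y)^3D^{1-\theta}+C(1+y)^4D^{1-\theta^2}-cD\le C(1+y)^{4/\theta^2}.
\]
Take $N=\max\{p,4/\theta^2\}$ and use $E^{1+1/N}\le1+E^{1+\theta}$.
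\end{proof}

Lemma \ref{lem1} gives $(y^N)'\le Nry^N-N\epsilon y^{N+1}$. We add this to Lemma \ref{lem2}. Since $y^{N+1}$ absorbs $(1+y)^N$, the function $F=E+y^N$ satisfies
\begin{equation}\label{ODI}
F'\le C(1+y)^N-N\epsilon y^{N+1}-E^{1+1/N}\le K-cF^{1+1/N},
\end{equation}
with $K$ and $c$ independent of the solution and of $\nu$. All bounds in Theorem \ref{thm1} come from \eqref{ODI}.

Let $F_*=(K/c)^{N/(N+1)}$. For $s>0$, the function $F_*+\big(N/(c(t-s))\big)^N$ is a supersolution of \eqref{ODI} on $t>s$ that tends to infinity as $t\downarrow s$. Comparing it with $F$ and letting $s\downarrow0$, we get
\begin{equation}\label{F1}
F(t)\le F_*+\left(\frac N{ct}\right)^N .
\end{equation}
If $F$ is continuous at $t=0$, then \eqref{ODI} also gives
\begin{equation}\label{F2}
F(t)\le\max\{F(0),F_*\},\qquad F(t)\le F(0)+Kt .
\end{equation}

\subsection{Existence and uniqueness}
What remains is the standard vanishing viscosity argument. For $\nu>0$, equation \eqref{visc} is semilinear parabolic. For $s\ge d+2$ its nonlinearity maps $H^s$ to $H^{s-1}$ and is Lipschitz on bounded sets, while
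\[
\|e^{t(\nu\Delta-\Lambda^\alpha)}\|_{H^{s-1}\to H^{s+a}}\le C_\nu\, t^{-(1+a)/2}\qquad(0\le a<1,\ 0<t\le1).
\]
The contraction principle applied to Duhamel's formula (see \cite[Chapter 15, \S1]{T}) gives a solution $u^\nu\in C([0,T_\nu);H^{d+2})$ with datum $u_0$. It is smooth for $t>0$, and its $H^{d+2}$ norm is unbounded if $T_\nu<\infty$.

This solution is nonnegative. Indeed, it satisfies
\[
\pat u=\nu\Delta u-\Lambda^\alpha u+\chi\nabla v\cdot\nabla u+gu,\qquad g=\chi\Delta v+r(1-u),
\]
and $g$ is bounded on $\TT^d\times[0,T]$ for $T<T_\nu$. For $\lambda>\sup g$, the function $e^{-\lambda t}u^\nu$ cannot have a negative minimum on that set. So Section \ref{ssec:apriori} applies. By \eqref{F2} with $m=d+2$, we have $T_\nu=\infty$, and $u^\nu$ is bounded in $H^{d+2}$ uniformly in $t$ and $\nu$.

By the equation, $\pat u^\nu$ is then bounded in $H^d$. Fix $s\in(2+d/2,\,d+2)$, so that $H^s\subset C^2$. The Arzel\`a-Ascoli theorem gives a sequence $\nu\to0$ along which $u^\nu\to u$ in $C([0,T];H^s)$ for every $T$. The limit is a nonnegative classical solution of \eqref{eq1}-\eqref{eq3}, and it satisfies \eqref{sign}. By lower semicontinuity it inherits \eqref{F1} for every $m$ and \eqref{F2} for $m=d+2$. This proves \eqref{unif}, \eqref{univ} and, through the equation, smoothness for $t>0$.

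As $t\downarrow0$, we have $u(t)\rightharpoonup u_0$ in $H^{d+2}$ and $y(t)\to y(0)$. The second bound in \eqref{F2} gives $\limsup_{t\downarrow0}E(t)\le E(0)$, so the convergence is strong. Thus $u\in C([0,\infty);H^{d+2})$.

Finally, let $(u_1,v_1)$ and $(u_2,v_2)$ be two solutions in this class, and let $w=u_1-u_2$. Then
\begin{align*}
\frac12\frac d{dt}\|w\|_2^2\le{}&\int\left(\frac\chi2\Delta v_1+r(1-u_1-u_2)\right)w^2\\
&+\chi\int w\,\nabla\cdot\big(u_2\nabla(v_1-v_2)\big).
\end{align*}
Since $\|v_1-v_2\|_{H^2}\le C\|w\|_2$, the right-hand side is at most $C(1+\|u_1\|_{C^1}+\|u_2\|_{C^1})\|w\|_2^2$. Gronwall's lemma gives $w=0$. \qed

\section{Proof of Theorem \ref{thm2} (explicit constants)}

Let $u$ be the solution of Theorem \ref{thm1}, and let $y=\|u\|_p$ as before.

\begin{lem}\label{lem3}
Let $t_1\ge0$, and let $Y\ge\max\{1,y\}$ and $B\ge2Y$ be $C^1$ functions on $[t_1,\infty)$ such that $B(t_1)>\|u(t_1)\|_\infty$ and
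\begin{equation}\label{barrier}
\frac{\kappa B^\sigma}{2(2Y)^{1+\sigma}}>\chi-\frac{B'}{B^2}.
\end{equation}
Then $u<B$ on $\TT^d\times[t_1,\infty)$.
\end{lem}

\begin{proof}
Otherwise $u$ first touches $B$ at some $(x,t)$ with $t>t_1$. There $\nabla u=0$, $\pat u\ge B'$ and $u=B\ge1$. So \eqref{eq1} and \eqref{sign} give $\Lambda^\alpha u(x,t)\le\chi B^2-B'$.

Define $h\in(0,1]$ by $h^{d/p}=2Y/B$, and let $Q=[-\pi h,\pi h]^d$. By H\"older's inequality, the mean of $u$ over $x+Q$ is at most $h^{-d/p}Y=B/2$. The integrand in \eqref{kernel} is nonnegative at a maximum point, so
\[
\Lambda^\alpha u(x,t)\ge\frac{\mathscr C_{d,\alpha}}{(\pi h\sqrt d)^{d+\alpha}}\int_Q\big(B-u(x+z,t)\big)\,dz
\ge\frac{\kappa B}{2h^{\alpha}}=\frac{\kappa B^{2+\sigma}}{2(2Y)^{1+\sigma}}.
\]
These two inequalities contradict \eqref{barrier}.
\end{proof}

For $Y_0\ge\|u_0\|_p+r/\epsilon$, let
\[
Y(t)=\left(\frac{e^{-rt}}{Y_0}+\frac\epsilon r\,(1-e^{-rt})\right)^{-1},\qquad\text{so that}\quad Y'=rY-\epsilon Y^2 .
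\]
Then $Y\ge r/\epsilon>1$, and $Y\ge y$ by Lemma \ref{lem1}. Take $B=be^{-t}+AY^\gamma$ with $b\ge0$. We have $B\ge2Y$ and
\[
-B'\le B+\gamma\epsilon YB\le(1+\gamma\epsilon)B^2 .
\]
Since $\gamma\sigma=1+\sigma$, the left-hand side of \eqref{barrier} is at least $\frac\kappa4(A/2)^\sigma>\chi+1+\gamma\epsilon$. Hence $u<B$ for all times, provided that $B(0)>\|u_0\|_\infty$.

Choose first $b=\|u_0\|_\infty$ and $Y_0=\|u_0\|_p+r/\epsilon$. The inequality between harmonic and arithmetic means gives $Y(t)\le e^{-rt}\|u_0\|_p+r/\epsilon$, and \eqref{ex1} follows. Choosing instead $b=0$ and letting $Y_0\to\infty$ gives \eqref{ex2}. \qed

\appendix

\section{On the fractional Laplacian and classical inequalities}\label{appA}

For a periodic $f\in C^2$ and $0<\alpha<2$,
\begin{equation}\label{kernel}
\Lambda^\alpha f(x)=\mathscr C_{d,\alpha}\,\mathrm{P.V.}\!\int_{\RR^d}\frac{f(x)-f(x+z)}{|z|^{d+\alpha}}\,dz,\qquad
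\frac1{\mathscr C_{d,\alpha}}=\int_{\RR^d}\frac{1-\cos z_1}{|z|^{d+\alpha}}\,dz,
\end{equation}
as one checks on Fourier modes. If $f\ge0$ and $p>1$, symmetrization gives
\begin{equation}\label{symm}
\int f^{p-1}\Lambda^\alpha f=\frac{\mathscr C_{d,\alpha}}2\int_{\RR^d}\left(\int(f-f_z)(f^{p-1}-f_z^{p-1})\right)\frac{dz}{|z|^{d+\alpha}}\ge0,
\end{equation}
where $f_z=f(\cdot+z)$. Also $-\int f^{p-1}\Delta f\ge0$: integrate by parts against $(f+\delta)^{p-1}$ and let $\delta\downarrow0$.

We use three classical inequalities on $\TT^d$. Let $1<p,q<\infty$, and let $0\le j\le n$ be integers with $n\ge1$. The Gagliardo-Nirenberg inequality \cite{N} is
\begin{equation}\label{GN}
\|\partial^jf\|_{q_j}\le C\|f\|_p^{1-j/n}\|f\|_{W^{n,q}}^{j/n},\qquad\frac1{q_j}=\frac{1-j/n}p+\frac{j/n}q .
\end{equation}
The Calder\'on-Zygmund estimate \cite[Chapter 9]{GT} gives
\begin{equation}\label{CZ}
\|\partial^2(\Delta-1)^{-1}f\|_{W^{j,q}}\le C\|f\|_{W^{j,q}} .
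\end{equation}
The Sobolev embedding \cite{BO} gives
\begin{equation}\label{Sob}
\|f\|_q\le C\|f\|_{H^{d/(2p)}}\qquad\text{if }\ \frac1p+\frac2q=1 .
\end{equation}

\section{On the constants of Burczak and Granero-Belinch\'on}\label{appB}

This appendix only compares constants and is not used above. Let $d\in\{1,2\}$. As in the proof of \cite[Theorem 1]{BG20}, let $0<\sigma\le1$, which can always be arranged by the choice of $\epsilon$. With $\omega_1=2$, $\omega_2=\pi$ and $y_*=\frac{rp}{\epsilon(p+1)}$, the quantities of \cite{BG20} are
\[
\mathscr P=2^{1-d-\alpha}\kappa,\qquad
\mathscr M_2=\frac{\mathscr C_{d,\alpha}\,\omega_d\,(\omega_d/2)^{\alpha/d}}{2^{3+\sigma}},
\]
\[
R=\left(\frac{r\,y_*^p}{\mathscr P}+3(2\pi)^d\right)^{1/p},\qquad
S=\mathscr M_1+\left(\frac{4\chi}{\mathscr M_2}\right)^{\frac12+\frac1\sigma}+1,
\]
where $\mathscr M_1>0$ depends only on $d$ and $p$. The asymptotic bound stated there is $\tilde{\mathscr R}_\infty=2SR^{3/\sigma}$.

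\subsection{The asymptotic bound}

\begin{corol}
Under these assumptions, $\limsup_{t\to\infty}\|u(t)\|_\infty\le\tilde{\mathscr R}_\infty$.
\end{corol}

\begin{proof}
Following \cite{BG20}, we keep the dissipation in \eqref{Lp}. The mean $\bar u=\int u$ satisfies $\bar u'\le r\bar u(1-\bar u)$, so $\limsup_{t\to\infty}\bar u\le1$. Restricting \eqref{symm} to $z\in[-\pi,\pi]^d$ and using the inequalities of H\"older and Young,
\[
\int u^{p-1}\Lambda^\alpha u\ge\kappa\,(y^p-\bar u\,y^{p-1})\ge\frac\kappa p\,(y^p-\bar u^p).
\]
The right-hand side of \eqref{Lp} is at most $ry_*^p/(p+1)$. Hence $(y^p)'+\kappa y^p\le\kappa\bar u^p+ry_*^p$. As $\mathscr P<\kappa$, it follows that $y\le R$ from some time $t_1$ on.

Next, $\mathscr M_2/\kappa$ is at most $\pi^\alpha/8$ for $d=1$ and at most $\pi^{1+3\alpha/2}/16$ for $d=2$. Since $\alpha<2$ and $1/p\ge\alpha/(2d)$, in both cases
\[
\mathscr M_2/\kappa<\pi^\alpha<(2\sqrt3\,\pi)^{\alpha/2}\le R .
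\]
Apply Lemma \ref{lem3} with $Y=R$ and $B=\tilde{\mathscr R}_\infty+\|u(t_1)\|_\infty e^{-\delta(t-t_1)}\ge2R$. Because $S^\sigma\ge4\chi/\mathscr M_2$, the left-hand side of \eqref{barrier} is at least
\[
\frac\kappa4S^\sigma R^{2-\sigma}\ge\frac{\chi\kappa R}{\mathscr M_2}>\chi .
\]
The right-hand side is at most $\chi+\delta$. So \eqref{barrier} holds for small $\delta>0$.
\end{proof}

\subsection{The time-dependent formulas}
Let $t_0=r^{-1}\ln2$. For data of mean at most one, the two time-dependent bounds printed in \cite[Theorem 1]{BG20} would imply
\begin{equation}\label{printed}
\|u(t)\|_\infty\le2\|u(\tau)\|_\infty+2S\left((2\pi)^{d/p}\,y(\tau)+\mathscr PR\,t\right)^{3/\sigma},\qquad t\ge\tau,
\end{equation}
with $\tau=0$ and $\tau=t_0$, respectively. Take $d=2$, $\alpha=5/4$, $\chi=3r/2$ and $\epsilon=r/4$, so that $p=2$ and $\sigma=1/4$. Let $u_0\equiv r^{-1/2}$ and $r\to\infty$. The solution is constant in space and solves $u'=ru(1-u)$, so
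\[
u(t_0)\sim2r^{-1/2},\qquad u(3t_0)\sim8r^{-1/2}.
\]
On the other hand, $\mathscr P$ is fixed, $R=O(r^{1/2})$ and $S=O(r^{9/2})$. At $t=3t_0$, the last term of \eqref{printed} is therefore $O(r^{9/2}r^{-6})=o(r^{-1/2})$. For large $r$, then, \eqref{printed} fails for both values of $\tau$. This is why these two formulas are replaced by \eqref{ex1} and \eqref{ex2}.

\end{document}
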